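\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{Par}[equation]{}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator*{\colim}{colim}
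\newcommand{\ProFin}{\mathrm{ProFin}}
\newcommand{\AffEt}{\mathrm{Aff\acute Et}}
\newcommand{\GAL}{\mathbf{Gal}}
\newcommand{\COND}{\mathbf{Cond}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\Xk}{X_{\kappa\text{-}\proet}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\post}{\mathrm{post}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\op}{\mathrm{op}}

\title{A proof of the pro-\'etale and \'etale\\ exodromy theorems by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The pro-\'etale exodromy theorem, due to Wolf for qcqs schemes and to van Dobben de Bruyn in general, describes the pro-\'etale hypersheaves on a scheme as continuous representations of its condensed Galois category. We give a shorter proof that makes no use of w-local, acyclic, or w-contractible schemes. It rests on one observation: the fibre functors of an affine scheme form a profinite set once the elements of every fibre are numbered. Beyond the foundations of the \'etale topology, the only geometric input is Olivier's theorem on weakly \'etale local homomorphisms. The proof covers all schemes, all complete coefficient $\infty$-categories, and all cut-off cardinals larger than the size of the scheme. The same profinite set gives a Godement resolution, from which we deduce exodromy for Postnikov complete and for constructible \'etale sheaves.
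\end{abstract}

\section*{Introduction}

\subsection*{Background}
Grothendieck's Galois theory recovers the finite \'etale covers of a connected scheme from the automorphisms of one fibre functor. Keeping all fibre functors, and all natural transformations between them, leads to the \emph{Galois category} of Barwick, Glasman, and Haine. Their \emph{exodromy theorem} \cite[Thm.~12.1.6]{BGH} recovers from it the constructible sheaves on a qcqs scheme $X$. The topology of the Galois category can be recorded by listing its families of objects over each profinite set $S$. These are the locally coherent geometric morphisms from $S$ to the \'etale topos:
\[
\GAL(X)(S)=\Fun^*_{\mathrm{loc\,coh}}\big(\Sh(X_\et),\Sh(S)\big).
\]
Building on \cite{BGH}, Wolf showed that this condensed category determines the whole pro-\'etale $\infty$-topos \cite[Cor.~1.2]{Wolf}.

\begin{thm*}[Wolf]
For $X$ qcqs, pro-\'etale hypersheaves of spaces on $X$ are equivalent to continuous functors from $\GAL(X)$ to condensed spaces.
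\end{thm*}

Van Dobben de Bruyn \cite{vDdB} then found a direct proof, which applies to every scheme and allows general coefficients and cut-off cardinals. It passes through a classification \cite[Thm.~5]{vDdB}.

\begin{thm*}[van Dobben de Bruyn]
The category of pairs $(S,s)$ with $s\in\GAL(X)(S)$ is equivalent to the category of w-strictly local affine pro-\'etale $X$-schemes.
\end{thm*}

By the structure theory of Bhatt and Scholze \cite[\S2]{BS}, these schemes form a basis of the pro-\'etale site, and exodromy follows by comparing two topologies on them. Mair and Ye \cite{MY} have since carried this method over to lextensive and coherent $\infty$-categories. They use all families of points and not only the locally coherent ones, so their pro-\'etale theorems are different statements; see \cite[Rmk.~7.3]{MY}.

\subsection*{Main results}
We show that neither the classification nor the structure theory is needed. Our main result is a new proof of the following theorem, which is \cite[Thm.~1]{vDdB} in its sharp form \cite[Thm.~3.1.4]{vDdB}. In all three statements below, $X$ is any scheme and $\kappa$ is any cardinal larger than $\size(X)$ (Definition~\ref{Def size}).

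\begin{thm}[Theorem~\ref{Thm proetale}]\label{thm 1}
For every $\infty$-category $\mathscr E$ with small limits, evaluation on Henselisations is an equivalence
\[
\Ex\colon\Sh^\hyp(\Xk,\mathscr E)\xrightarrow{\sim}\Fun^\cts\big(\GAL_\kappa(X),\COND_\kappa(\mathscr E)\big),
\]
where $\COND_\kappa(\mathscr E)(S)=\Sh^\hyp((\ProFin_\kappa)_{/S},\mathscr E)$.
\end{thm}

The method also gives the two \'etale versions \cite[Thms.~2 and~3]{vDdB}.

\begin{thm}[Theorem~\ref{Thm etale}]\label{thm 2}
For every compactly assembled presentable $\infty$-category $\mathscr E$, there is an induced equivalence
\[
\Sh^\post(X_\et,\mathscr E)\simeq\Fun^\cts\big(\GAL_\kappa(X),\underline{\mathscr E}\big),\qquad\text{where }\underline{\mathscr E}(S)=\Sh(S,\mathscr E).
\]
\end{thm}

\begin{thm}[Theorem~\ref{Thm cons}]\label{thm 3}
For sheaves of spaces, the last equivalence restricts to
\[
\Sh_\cons(X_\et,\mathcal S)\simeq\Fun^\cts\big(\GAL_\kappa(X),\underline{\mathcal S}_\cons\big),\qquad\text{where }\underline{\mathcal S}_\cons(S)=\Sh_\cons(S,\mathcal S).
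\]
\end{thm}

\subsection*{Construction of the universal point}
Suppose that $X$ is affine. A geometric point assigns a finite set to each affine \'etale $X$-scheme $U$, and the cardinality of this set is bounded in terms of $U$. If we number the elements of all these sets, the fibre functor becomes an element of a product of finite sets. The axioms for a fibre functor are closed conditions, so Tychonoff's theorem gives the following.

\begin{thm}[Theorem~\ref{Thm universal}]\label{thm 4}
If $X$ is affine, there are a profinite set $P$ with $\size(P)\leq\size(X)$ and an object $p\in\GAL(X)(P)$ from which every object of every $\GAL(X)(S)$ is pulled back.
\end{thm}

This takes the place of the construction of w-strictly local covers. It also exhibits an explicit category in Stone spaces representing $\GAL(X)$ (Remark~\ref{Rmk Stone}). The difficulty of describing one is discussed in the introduction of \cite{vDdB}.

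\subsection*{Outline of the proofs}
Each $s\in\GAL(X)(S)$ has a Henselisation $X_{(s)}=\Spec\Gamma(S,s^*\mathscr O_X)$, which is a family of strict localisations of $X$ indexed by $S$. We prove three things about these schemes.
\begin{enumerate}[label=(\arabic*)]
\item The functor $(S,s)\mapsto X_{(s)}$ is fully faithful. This comes down to the Yoneda lemma.
\item They cover every weakly \'etale $X$-scheme $V$. For $V$ affine, one uses the universal point of $V$.
\item Every covering of $X_{(s)}$ is refined by a covering of $S$. This follows from (1) and (2), because a map between two coherent families of points is invertible on a closed set.
\end{enumerate}
Theorem~\ref{thm 1} follows from these by a short argument with adjoint functors. We never have to decide which schemes are of the form $X_{(s)}$.

\subsection*{Comparison with earlier proofs}
We keep from \cite{vDdB} the functor $\Ex$, the Henselisation and its first properties (compare \S\ref{Sec hensel} with \cite[\S2.3]{vDdB}), and the use of \cite{GHN} to unwind continuous functors. Statement (1) is the full faithfulness part of the classification, which for coherent topoi goes back to Lurie \cite[Thm.~6.3.14]{Ultra}. Passing to a closed subset in (3) is adapted from \cite[Lem.~1.3.9]{vDdB}. The closing formal argument is a variant of the comparison lemma for sites; see \cite[App.~A]{Aoki} for its hypercomplete form. Numbering the stalks in order to topologise the points of a topos is an idea of Butz and Moerdijk \cite{BM}; see also \cite{AF}. In our situation the stalks are finite and bounded, which makes the space profinite.

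The saving comes from using this space in (2) and (3). The proof of Theorem~\ref{thm 1} in \cite{vDdB} relies on the constructions of \cite[\S\S2.2--2.3]{BS}, each re-examined for cardinality. It also relies on Artin's results on acyclic schemes, Gabber's theorem on sections over Henselian pairs, the equivalence between local coherence and w-locality, an auxiliary w-local site, and the basis theorem for hypersheaves. None of these is used here, and no result of \cite{vDdB} is assumed. For Theorem~\ref{thm 2}, a Godement resolution replaces the inductive construction of hypercoverings of diagrams in \cite[\S3.2]{vDdB}, whose first step uses a similar adjunction. The passage to Theorem~\ref{thm 3} follows \cite[\S3.3]{vDdB}.

\subsection*{Structure of the paper}
The standard facts that we use are stated in \S\ref{Sec prelim}. Theorem~\ref{thm 4} and statements (1)--(3) are proved in \S\ref{Sec Galois}, which involves only ordinary categories. The proof of Theorem~\ref{thm 1} ends in \S\ref{Sec proetale}, and the \'etale versions occupy \S\ref{Sec etale} and \S\ref{Sec cons}.

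\subsection*{Notational conventions}
We write $\mathcal S$ for the $\infty$-category of spaces, and $\Sh(-)$ without coefficients for sheaves of sets. The category of affine schemes \'etale over $X$ is $\AffEt_{/X}$, and $\mathscr O_X$ is the structure sheaf of $X_\et$. Schemes are identified with the sheaves they represent. In \S\ref{Sec hypersheaves} and \S\ref{Sec proetale}, auxiliary presheaves of spaces take values in a universe in which the site and $\mathscr E$ are small.

\section{Preliminaries}\label{Sec prelim}

\subsection{Cardinality bounds}

\begin{Def}\label{Def size}
The \emph{size} of a scheme $X$ is the supremum of $\aleph_0$ and the cardinals $|\mathscr O_X(U)|$ for $U\subseteq X$ affine open. The \emph{size} of a profinite set is the maximum of $\aleph_0$ and the number of its clopen subsets.

For $\kappa>\size(X)$, the site $\Xk$ consists of the weakly \'etale $X$-schemes of size $<\kappa$, with fpqc coverings. The site $\ProFin_\kappa$ consists of the profinite sets of size $<\kappa$, with finite jointly surjective families as coverings.
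\end{Def}

\begin{Par}\label{Par size}
\'Etale algebras are finitely presented. Hence an \'etale $X$-scheme has size at most $\size(X)$, and for $X$ affine a skeleton of $\AffEt_{/X}$ has at most $\size(X)$ morphisms. For $\lambda$ infinite, a closed subset of a product of at most $\lambda$ profinite sets of size $\leq\lambda$ has size $\leq\lambda$.
\end{Par}

\subsection{Review of the \'etale topology}

\begin{Par}
We use the following classical results.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E site} If $X$ is affine, geometric morphisms from a topos $\mathscr Y$ to $\Sh(X_\et)$ correspond to functors $\AffEt_{/X}\to\mathscr Y$ that preserve finite limits and send finite coverings to jointly epimorphic families \cite[Exp.~IV, \S4.9]{SGA4}.
\item\label{E points} Every point of $\Sh(X_\et)$ is isomorphic to the stalk at a geometric point. The stalks of $\mathscr O_X$ are the strict Henselisations of $X$ \cite[Exp.~VIII, \S4 and Thm.~7.9]{SGA4}.
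\item\label{E limits} If $U$ is \'etale over $X$, then $\Hom_X(-,U)$ takes cofiltered limits of affine schemes to colimits \cite[Tag 01ZC]{Stacks}. Thus $\Pro(\AffEt_{/X})$ is a full subcategory of the weakly \'etale $X$-schemes.
\item\label{E Olivier} Morphisms between weakly \'etale $X$-schemes are weakly \'etale \cite[Tag 0951]{Stacks}. By Olivier's theorem \cite[Tag 092Z]{Stacks}, a weakly \'etale local homomorphism between strictly Henselian local rings is an isomorphism.
\end{enumerate}
\end{Par}

\begin{Par}\label{Par finite}
Call a sheaf on a profinite set $S$ \emph{finite} if it is locally constant with finite stalks. Such a sheaf is constant on the pieces of a finite clopen partition. Its espace \'etal\'e is therefore isomorphic to
\[
\{(\sigma,i)\in S\times\mathbf N : 1\leq i\leq d(\sigma)\}
\]
for a locally constant function $d$; we call such an isomorphism a \emph{numbering}. A map of finite sheaves is bijective on stalks over a clopen subset of $S$. The category $\ProFin_{/S}$ is the category of pro-objects in finite sheaves on $S$.
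\end{Par}

\begin{Par}\label{Par tensor}
Let $C(S,\mathbf Z)$ be the ring of locally constant functions on $S$. An affine scheme $W$ over this ring has a continuous map $W\to S$. For $T\in\ProFin_{/S}$, put
\[
W\times_ST=\Spec\big(\mathscr O(W)\otimes_{C(S,\mathbf Z)}C(T,\mathbf Z)\big).
\]
If $T$ is a clopen subset or a point of $S$, this is its preimage in $W$. In general it is a cofiltered limit of finite disjoint unions of clopen subschemes of $W$. The functor $W\times_S-$ preserves limits, and takes finite jointly surjective families to fpqc coverings.
\end{Par}

\subsection{Hypersheaves}\label{Sec hypersheaves}

\begin{Par}
A map $f\colon A\to B$ of presheaves of spaces on a site is a \emph{local surjection} if every element of every $\pi_0B(V)$ lifts to $\pi_0A$ on a covering of $V$. It is a \emph{local equivalence} if $f$, its diagonal $A\to A\times_BA$, and all further iterated diagonals are local surjections. This says that the sheafification of $f$ is $\infty$-connective. We recall two facts \cite[\S\S6.5.1--6.5.3]{HTT}, \cite{DHI}.
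\begin{enumerate}[label=(H\arabic*)]
\item\label{H local} A presheaf $F$ is a hypersheaf if and only if $\Map(-,F)$ inverts local equivalences. In particular, a local equivalence between hypersheaves is an equivalence. Every presheaf admits a local equivalence to a hypersheaf.
\item\label{H restrict} Hypersheaves are also characterised by descent for hypercoverings. Hence, for sites with fibre products, they are stable under restriction along a functor preserving fibre products and coverings.
\end{enumerate}
A presheaf $F$ with values in an $\infty$-category $\mathscr E$ with small limits is a hypersheaf if $\Map(E,F(-))$ is one for every $E\in\mathscr E$.
\end{Par}

\section{The condensed Galois category}\label{Sec Galois}
After recalling the definition of $\GAL(X)$ in \S\ref{Sec points}, we construct the universal point in \S\ref{Sec universal}. Statement (1) of the introduction is proved in \S\ref{Sec hensel}, and statements (2) and (3) in \S\ref{Sec coverings}. From now on, $X$ is a scheme and $\kappa>\size(X)$.

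\subsection{The condensed category of points}\label{Sec points}

\begin{Par}
Let $S$ be a profinite set. An \emph{$S$-point} of $X$ is a geometric morphism $s\colon\Sh(S)\to\Sh(X_\et)$. We write $s|_T$ for its restriction along a map $T\to S$. A \emph{neighbourhood} of $s$ is a pair $(U,a)$ with $U\in\AffEt_{/X}$ and $a\in\Gamma(S,s^*U)$. The section $a$ is the same as a lift of $s$ to an $S$-point of $U$.

Local coherence of geometric morphisms is defined in \cite[Exp.~VI, Def.~3.7]{SGA4}. Only two of its standard properties \cite[Exp.~VI, \S3]{SGA4} matter here.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G affine} If $X$ is affine, then $s$ is locally coherent if and only if $s^*U$ is a finite sheaf for all $U\in\AffEt_{/X}$.
\item\label{G stable} Locally coherent points remain so after restriction along $T\to S$, composition with a morphism of schemes, or lifting to a neighbourhood.
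\end{enumerate}
\end{Par}

\begin{Def}
For $S\in\ProFin_\kappa$, the category $\GAL_\kappa(X)(S)$ has as objects the locally coherent $S$-points of $X$, and as morphisms $s\to t$ the natural transformations $s^*\to t^*$. We drop $\kappa$ when no bound on $S$ is imposed.

Let $\mathscr G\to\ProFin_\kappa$ be the cartesian fibration classified by $\GAL_\kappa(X)^\op$. Its objects are the pairs $(S,s)$. A morphism $(T,t)\to(S,s)$ is a map $\alpha\colon T\to S$ together with a transformation $\phi\colon\alpha^*s^*\to t^*$, or equivalently $s^*\to\alpha_*t^*$.
\end{Def}

\subsection{The universal point}\label{Sec universal}

\begin{Thm}\label{Thm universal}
Suppose that $X$ is affine. There are a profinite set $P$ with $\size(P)\leq\size(X)$ and a locally coherent $P$-point $p$ of $X$ such that every locally coherent $S$-point is isomorphic to $p|_S$ for some map $S\to P$. In particular, every geometric point of $X$ occurs in the family $p$.
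\end{Thm}

\begin{proof}
Let $\mathscr A$ be a skeleton of $\AffEt_{/X}$. Let $P$ be the set of functors $\omega$ from $\mathscr A$ to the category of sets $\{1,\ldots,d\}$, $d\geq0$, that preserve finite limits and send finite coverings to jointly surjective families.

By \ref{E site} and \ref{E points}, the set $\omega(U)$ is in bijection with a geometric fibre of $U\to X$. Its cardinality is bounded independently of $\omega$, since $U$ is covered by finitely many standard \'etale $X$-schemes. So for each morphism $f$ of $\mathscr A$ there are only finitely many possible maps $\omega(f)$. Taking these as coordinates embeds $P$ in a product of at most $\size(X)$ finite sets. Each instance of functoriality, of preservation of a finite limit, or of preservation of a finite covering involves finitely many coordinates. Thus $P$ is closed in the product, so it is profinite of size at most $\size(X)$.

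For $U\in\mathscr A$, define a finite sheaf on $P$ by
\[
p^*U=\{(\omega,i)\in P\times\mathbf N : i\in\omega(U)\}.
\]
This is functorial in $U$, because each $\omega(f)$ is locally constant in $\omega$. The stalk of the functor $p^*$ at $\omega$ is $\omega$ itself. The conditions of \ref{E site} can be checked on stalks, so $p^*$ defines a $P$-point, which is locally coherent by \ref{G affine}.

Given a locally coherent $S$-point $s$, choose a numbering of $s^*U$ for each $U\in\mathscr A$. The stalk of $s^*$ at $\sigma\in S$ then becomes an element $\omega_\sigma\in P$. Every coordinate of $\omega_\sigma$ is locally constant in $\sigma$, so $\sigma\mapsto\omega_\sigma$ is continuous. The numberings form an isomorphism $s\cong p|_S$.
\end{proof}

\begin{Rmk}\label{Rmk Stone}
The set $M$ of natural transformations between elements of $P$ is profinite for the same reason (for fixed source and target, compare \cite[\S1]{vDdB24}). A morphism between two pullbacks of $p$ to $S$ is a family of such transformations with locally constant components, that is, a continuous map $S\to M$. So $\GAL(X)$ is represented by the category $M\rightrightarrows P$ in profinite sets, with no need to sheafify. We will not use this.
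\end{Rmk}

\subsection{Henselisation}\label{Sec hensel}
For an $S$-point $s$ of $X$, write $\Gamma_s$ for the functor $\mathscr F\mapsto\Gamma(S,s^*\mathscr F)$ on $\Sh(X_\et)$.

\begin{Lemma}\label{Lem neighbourhoods}
The neighbourhoods of $s$ form a cofiltered category, and $\Gamma_s(\mathscr F)=\colim_{(U,a)}\mathscr F(U)$.
\end{Lemma}

\begin{proof}
The functor $\Gamma_s$ is left exact. So the category of all pairs $(\mathscr H,b)$ with $b\in\Gamma_s(\mathscr H)$ is cofiltered, and $\Gamma_s$ is the colimit of the corresponding functors $\Hom(\mathscr H,-)$. It suffices to show that each pair receives a map from a neighbourhood. The sheaf $\mathscr H$ is covered by objects of $\AffEt_{/X}$, and $s^*$ preserves coverings. Hence there are a finite clopen partition $S=\coprod S_i$ and maps $U_i\to\mathscr H$ with $U_i\in\AffEt_{/X}$ such that $b|_{S_i}$ lifts to $s^*U_i$. Take $U=\coprod U_i$.
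\end{proof}

\begin{Def}
The \emph{Henselisation} $X_{(s)}$ is the limit of the neighbourhoods of $s$. It is affine and weakly \'etale over $X$. By Lemma~\ref{Lem neighbourhoods} and \ref{E limits}, for every \'etale $X$-scheme $U$ we have
\begin{equation}\label{Eq hensel}
X_{(s)}=\Spec\Gamma_s(\mathscr O_X)\qquad\text{and}\qquad\Hom_X(X_{(s)},U)=\Gamma_s(U).
\end{equation}
The ring $\Gamma_s(\mathscr O_X)$ is a $C(S,\mathbf Z)$-algebra, so \ref{Par tensor} applies to $X_{(s)}$.
\end{Def}

\begin{Lemma}\label{Lem hensel}
Let $s$ be an $S$-point of $X$.
\begin{enumerate}
\item For $T\to S$ we have $X_{(s|_T)}=X_{(s)}\times_ST$. In particular, the fibre of $X_{(s)}$ over $\sigma\in S$ is the strict localisation of $X$ at $s|_\sigma$.
\item If $f\colon V\to X$ is weakly \'etale and $s=f\circ v$ for an $S$-point $v$ of $V$, then $V_{(v)}\cong X_{(s)}$ over $X$ and over $S$.
\item If $s$ is locally coherent and $\lambda=\max(\size(X),\size(S))$, then $X_{(s)}$ is a cofiltered limit of at most $\lambda$ objects of $\AffEt_{/X}$. In particular, its size is at most $\lambda$.
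\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For a sheaf of rings $\mathscr R$ on $S$, the map $\Gamma(S,\mathscr R)\otimes_{C(S,\mathbf Z)}C(T,\mathbf Z)\to\Gamma(T,\mathscr R|_T)$ is bijective when $T$ is a finite disjoint union of clopens of $S$. Both sides take cofiltered limits in $T$ to colimits, so it is always bijective. Apply this to $s^*\mathscr O_X$, and use \ref{E points} for the fibres.

(b) The map $f^{-1}\mathscr O_X\to\mathscr O_V$ is bijective on stalks by \ref{E points} and \ref{E Olivier}. Applying $\Gamma_v$ gives an isomorphism $V_{(v)}\to X_{(s)}$ over $S$. Its projection to a neighbourhood $(U,a)$ is the composite $V_{(v)}\to U\times_XV\to U$ defined by $a\in\Gamma_v(U\times_XV)$, so it is a morphism over $X$.

(c) By (b) and \ref{G stable}, we may replace $X$ by a neighbourhood of $s$ and assume that it is affine. Each $s^*U$ with $U\in\AffEt_{/X}$ is then a finite sheaf, so it has at most $\size(S)$ sections. By \ref{Par size}, there are at most $\lambda$ neighbourhoods up to isomorphism, each of size at most $\lambda$.
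\end{proof}

\begin{Prop}\label{Prop ff}
Henselisation is a fully faithful functor $h\colon\mathscr G\to\Xk$.
\end{Prop}

\begin{proof}
For $(S,s),(T,t)\in\mathscr G$, formula \eqref{Eq hensel}, Lemma~\ref{Lem neighbourhoods}, and the Yoneda lemma give
\begin{equation}\label{Eq Yoneda}
\Hom_X(X_{(t)},X_{(s)})=\lim_{(U,a)}\Gamma_t(U)=\Nat(\Gamma_s,\Gamma_t),
\end{equation}
where $(U,a)$ runs over the neighbourhoods of $s$. A transformation acts on coordinate rings through its value on $\mathscr O_X$. A morphism $(\alpha,\phi)$ of $\mathscr G$ yields a transformation $\Gamma_s\to\Gamma_t$ by taking global sections. This defines $h$, which lands in $\Xk$ by Lemma~\ref{Lem hensel}(c).

Fix $\alpha\colon T\to S$. A transformation $s^*\to\alpha_*t^*$ is a family of transformations $\Gamma_{s|_C}\to\Gamma_{t|_{\alpha^{-1}C}}$, indexed by the clopens $C\subseteq S$ and compatible with restriction. By \eqref{Eq Yoneda} and Lemma~\ref{Lem hensel}(a), this is a compatible family of $X$-morphisms between open subschemes
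\[
X_{(t)}\times_T\alpha^{-1}C\longrightarrow X_{(s)}\times_SC.
\]
Such a family is the same as a single $X$-morphism $X_{(t)}\to X_{(s)}$ lying over $\alpha$.

It remains to see that every morphism $X_{(t)}\to X_{(s)}$ lies over a unique $\alpha$. The fibres of $X_{(t)}\to T$ are local schemes, so they are nonempty and connected. This map is a quotient map, as its source is quasi-compact and its target is Hausdorff. Since $S$ is totally disconnected, the composite $X_{(t)}\to X_{(s)}\to S$ factors uniquely and continuously through $T$.
\end{proof}

\subsection{Coverings}\label{Sec coverings}

\begin{Prop}\label{Prop enough}
For every affine $V\in\Xk$ there are $(T,t)\in\mathscr G$ and an $X$-morphism $X_{(t)}\to V$ such that each point of $V$ is the image of the closed point of a fibre of $X_{(t)}\to T$. In particular, every object of $\Xk$ is covered by objects in the image of $h$.
\end{Prop}

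\begin{proof}
Let $(T,v)$ be the universal point of $V$ from Theorem~\ref{Thm universal}, and let $t$ be its composite with $V\to X$. Then $(T,t)\in\mathscr G$ by \ref{G stable}, and $X_{(t)}\cong V_{(v)}$ by Lemma~\ref{Lem hensel}(b). Every strict localisation of $V$ is a fibre of $V_{(v)}\to T$.
\end{proof}

\begin{Prop}\label{Prop refine}
Let $(S,s)\in\mathscr G$. Every covering of $X_{(s)}$ in $\Xk$ is refined by $\{X_{(s)}\times_SZ_i\to X_{(s)}\}$ for some covering $\{Z_i\to S\}$ in $\ProFin_\kappa$.
\end{Prop}

\begin{proof}
Replacing $X$ by a neighbourhood of $s$ changes neither $X_{(s)}\to S$ nor its coverings, so assume that $X$ is affine. We may also assume that the covering consists of finitely many affine schemes $V_i$. Choose $(T_i,t_i)$ and $X_{(t_i)}\to V_i$ as in Proposition~\ref{Prop enough}. By Proposition~\ref{Prop ff}, the composite $X_{(t_i)}\to X_{(s)}$ comes from a map $\alpha_i\colon T_i\to S$ and a transformation $\phi_i\colon\alpha_i^*s^*\to t_i^*$.

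Let $Z_i\subseteq T_i$ be the set of points at which the stalk of $\phi_i$ is invertible. For each $U\in\AffEt_{/X}$, the component $\phi_i(U)$ is a map of finite sheaves by \ref{G affine}, so it is invertible over a clopen set. Thus $Z_i$ is an intersection of clopens, and lies in $\ProFin_\kappa$. Since $\phi_i$ identifies $s|_{Z_i}$ with $t_i|_{Z_i}$, we obtain a map
\[
X_{(s)}\times_SZ_i\cong X_{(t_i)}\times_{T_i}Z_i\longrightarrow V_i
\]
over $X_{(s)}$.

To see that the $Z_i$ cover $S$, let $\sigma\in S$. Lift the closed point of the fibre $X_{(s|_\sigma)}$ to some $V_i$, and from there to the closed point of a fibre $X_{(t_i|_\tau)}$. Then $\alpha_i(\tau)=\sigma$, and the morphism $X_{(t_i|_\tau)}\to X_{(s|_\sigma)}$ is local. It is an isomorphism by \ref{E Olivier}, so $\tau\in Z_i$ by Proposition~\ref{Prop ff}.
\end{proof}

\section{Exodromy theorems}
The pro-\'etale theorem is a formal consequence of Propositions~\ref{Prop ff}, \ref{Prop enough}, and~\ref{Prop refine}, as we explain in \S\ref{Sec proetale}. The remaining two subsections use the universal point once more, to recognise \'etale and constructible sheaves.

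\subsection{The pro-\'etale exodromy correspondence}\label{Sec proetale}

\begin{Par}\label{Par end}
For functors $\mathscr C,\mathscr D$ from $\ProFin_\kappa^\op$ to $\infty$-categories, $\Fun^\cts(\mathscr C,\mathscr D)$ is by definition the end $\int_S\Fun(\mathscr C(S),\mathscr D(S))$. By \cite[Thm.~1.1]{GHN}, the total category of the cartesian fibration classified by $\mathscr C$ is the coend $\int^S\mathscr C(S)\times(\ProFin_\kappa)_{/S}$. Taking $\mathscr C=\GAL_\kappa(X)^\op$ and passing to presheaves gives
\[
\PSh(\mathscr G,\mathscr E)\simeq\int_S\Fun\big(\GAL_\kappa(X)(S),\PSh((\ProFin_\kappa)_{/S},\mathscr E)\big).
\]
Here a presheaf $G$ goes to $s\mapsto G[s]$, where $G[s](T)=G(T,s|_T)$. Call $G$ \emph{continuous} if every $G[s]$ is a hypersheaf. Then $\Fun^\cts(\GAL_\kappa(X),\COND_\kappa(\mathscr E))$ is the full subcategory of $\PSh(\mathscr G,\mathscr E)$ on the continuous presheaves.

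For a presheaf $F$ on $\Xk$, let $h^*F$ be its restriction to $\mathscr G$, and abbreviate $(h^*F)[s]$ to $F[s]$. Thus $F[s](T)=F(X_{(s)}\times_ST)$.
\end{Par}

\begin{Lemma}\label{Lem local}
For presheaves of spaces on $\Xk$, the following hold.
\begin{enumerate}
\item If $F$ is a hypersheaf, then $h^*F$ is continuous.
\item A map $A\to B$ is a local equivalence if and only if $A[s]\to B[s]$ is one for every $(S,s)\in\mathscr G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from \ref{H restrict} and \ref{Par tensor}. For (b), it suffices to treat local surjections, as $F\mapsto F[s]$ commutes with diagonals. If $A\to B$ is a local surjection, a section of $B[s]$ over $T$ lifts on a covering of $X_{(s|_T)}$, hence on a covering of $T$ by Proposition~\ref{Prop refine}. Conversely, suppose that all $A[s]\to B[s]$ are local surjections. Then sections of $B$ over any $X_{(s)}$ lift locally, and these schemes cover every object by Proposition~\ref{Prop enough}.
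\end{proof}

\begin{Thm}\label{Thm proetale}
For every scheme $X$, every cardinal $\kappa>\size(X)$, and every $\infty$-category $\mathscr E$ with small limits, the functor
\[
\Ex\colon\Sh^\hyp(\Xk,\mathscr E)\to\Fun^\cts\big(\GAL_\kappa(X),\COND_\kappa(\mathscr E)\big),\qquad F\mapsto(s\mapsto F[s]),
\]
is an equivalence. Its inverse is right Kan extension along $h$.
\end{Thm}

\begin{proof}
By Proposition~\ref{Prop ff}, the category $\mathscr G$ embeds in the affine $X$-schemes of size $<\kappa$, so it is essentially small. Hence the right Kan extension $h_*$ exists, and $h^*h_*\simeq\mathrm{id}$. By \ref{Par end}, we must show that the adjunction $h^*\dashv h_*$ restricts to an equivalence between hypersheaves and continuous presheaves. This amounts to three claims:
\begin{enumerate}[label=(\roman*)]
\item if $F$ is a hypersheaf, then $h^*F$ is continuous;
\item if $F$ is a hypersheaf, then $F\to h_*h^*F$ is an equivalence;
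\item if $G$ is continuous, then $h_*G$ is a hypersheaf.
\end{enumerate}
The functors $\Map(E,-)$ for $E\in\mathscr E$ commute with $h^*$ and $h_*$, and they jointly detect equivalences and hypersheaves. So we may work with presheaves of spaces. Then (i) is Lemma~\ref{Lem local}(a).

For (ii), let $h_!$ be left Kan extension and let $A$ be any presheaf on $\Xk$. As $h$ is fully faithful, $h^*$ inverts the counit $h_!h^*A\to A$. The counit is therefore a local equivalence by Lemma~\ref{Lem local}(b), and \ref{H local} gives
\[
\Map(A,F)\simeq\Map(h_!h^*A,F)\simeq\Map(A,h_*h^*F).
\]

For (iii), choose a local equivalence $h_*G\to F$ to a hypersheaf. It restricts to a map $G\to h^*F$. By Lemma~\ref{Lem local}, each $G[s]\to F[s]$ is a local equivalence between hypersheaves, hence an equivalence. So $G\simeq h^*F$, and $h_*G\simeq h_*h^*F\simeq F$ by (ii).
\end{proof}

\subsection{The \'etale exodromy theorem}\label{Sec etale}
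Fix $n\geq0$. We have pullback functors
\[
\nu^*\colon\Sh(X_\et,\mathcal S)\to\Sh^\hyp(\Xk,\mathcal S)\qquad\text{and}\qquad c\colon\Sh(S,\mathcal S)\to\COND_\kappa(\mathcal S)(S),
\]
each left adjoint to restriction. The second is natural in $S\in\ProFin_\kappa$. The following lemma is well known.

\begin{Lemma}\label{Lem profinite}
The functor $c$ is fully faithful on $n$-truncated sheaves. For such a sheaf $\mathscr H$, the functor $c\mathscr H$ takes cofiltered limits of profinite sets (with all terms and the limit of size $<\kappa$) to colimits.
\end{Lemma}

\begin{proof}
View $\mathscr H$ as a functor on finite sheaves on $S$, and let $\mathscr H'$ be its left Kan extension to their pro-category $\ProFin_{/S}$. It is $n$-truncated, and takes cofiltered limits to colimits and finite coproducts to products. A surjection $T'\to T$ is a cofiltered limit of finite sheaves surjecting onto $T$, and these have sections. Totalisations of $n$-truncated spaces are finite limits, so they commute with filtered colimits. Hence $\mathscr H'$ satisfies descent along $T'\to T$. Being a truncated sheaf, it is a hypersheaf, so it computes $c\mathscr H$. Its restriction to the clopens of $S$ is $\mathscr H$, which gives full faithfulness.
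\end{proof}

Let $\mathscr D_n\subseteq\Sh^\hyp(\Xk,\mathcal S)$ consist of those $F$ for which every $F[s]$ is the image under $c$ of an $n$-truncated sheaf. By Theorem~\ref{Thm proetale} and Lemma~\ref{Lem profinite}, we have $\mathscr D_n\simeq\Fun^\cts(\GAL_\kappa(X),\underline{\mathcal S}_{\leq n})$, where $\underline{\mathcal S}_{\leq n}(S)=\Sh_{\leq n}(S,\mathcal S)$. Each $F\in\mathscr D_n$ is $n$-truncated, because $F\simeq h_*h^*F$.

\begin{Prop}\label{Prop stalk}
For $F\in\mathscr D_n$ and a geometric point $x$ of $X$, the map
\[
(\nu_*F)_x=\colim_{(U,a)}F(U)\longrightarrow F(X_{(x)})
\]
is an equivalence.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lem hensel}(b), the hypothesis passes to open subschemes, so assume that $X$ is affine. Let $(P,p)$ be its universal point. By \eqref{Eq hensel}, the functor
\[
u\colon\ProFin_{/P}\to\Pro(\AffEt_{/X}),\qquad T\mapsto X_{(p|_T)}=X_{(p)}\times_PT,
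\]
has the right adjoint $r(\lim U_i)=\lim p^*U_i$. Both functors preserve cofiltered limits. The comonad $B=ur$ gives a functorial augmented simplicial object $B^{\bullet+1}Y\to Y$, which splits after applying $r$.

Let $Y$ be a cofiltered limit of at most $\size(X)$ objects of $\AffEt_{/X}$, such as $X_{(x)}$ or a neighbourhood of $x$. Then $\size(rY)\leq\size(X)$ by \ref{Par size}, and $BY$ is again such a limit by Lemma~\ref{Lem hensel}(c). So the simplicial object lies in $\Xk$.

By Theorem~\ref{Thm universal}, every $X_{(s)}$ is of the form $u(S)$. Hence $B^{\bullet+1}Y\to Y$ splits after applying $\Hom_X(X_{(s)},-)=\Hom_P(S,r(-))$. By Lemma~\ref{Lem local}(b), the map of presheaves $|B^{\bullet+1}Y|\to Y$ is a local equivalence. Therefore, naturally in $Y$,
\[
F(Y)\simeq\lim_{[k]\in\Delta}F(B^{k+1}Y)=\lim_{[k]\in\Delta}F[p](rB^kY).
\]
By Lemma~\ref{Lem profinite}, each term on the right takes the limit $X_{(x)}=\lim U$ to a colimit. So does the totalisation, as the terms are $n$-truncated.
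\end{proof}

An $S$-point extends uniquely to a geometric morphism of $\infty$-topoi \cite[Lem.~6.4.5.6]{HTT}. So we may define $\Ex^\et\colon\Sh(X_\et,\mathcal S)\to\Fun^\cts(\GAL_\kappa(X),\underline{\mathcal S})$ by $\mathscr F\mapsto(s\mapsto s^*\mathscr F)$. Recall that $\Sh^\post(X_\et,\mathscr E)=\big(\lim_n\Sh_{\leq n}(X_\et,\mathcal S)\big)\otimes\mathscr E$ for $\mathscr E$ presentable.

\begin{Thm}\label{Thm etale}
We have $\Ex\circ\nu^*\simeq c\circ\Ex^\et$. For all $n\geq0$ and all compactly assembled presentable $\mathscr E$, the functor $\Ex^\et$ induces equivalences
\begin{align*}
\Sh_{\leq n}(X_\et,\mathcal S)&\simeq\Fun^\cts(\GAL_\kappa(X),\underline{\mathcal S}_{\leq n}),\\
\Sh^\post(X_\et,\mathscr E)&\simeq\Fun^\cts(\GAL_\kappa(X),\underline{\mathscr E}).
\end{align*}
\end{Thm}

\begin{proof}
The functors $\Ex\circ\nu^*$ and $c\circ\Ex^\et$ preserve colimits, and they agree on \'etale $X$-schemes by \eqref{Eq hensel}. So they are equivalent. In particular, $\nu^*$ sends $n$-truncated sheaves into $\mathscr D_n$, and the natural map $\mathscr F_x\to(\nu^*\mathscr F)(X_{(x)})$ is an equivalence.

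By Proposition~\ref{Prop stalk}, the unit $\mathscr F\to\nu_*\nu^*\mathscr F$ of an $n$-truncated sheaf is thus an equivalence on stalks, hence an equivalence. Moreover, $\nu_*$ is conservative on $\mathscr D_n$. Indeed, the sheaf on $S$ corresponding to $F[s]$ has stalks $F(X_{(s|_\sigma)})$, and these are stalks of $\nu_*F$ by the same proposition. So $\nu^*\colon\Sh_{\leq n}(X_\et,\mathcal S)\to\mathscr D_n$ is an equivalence, which gives the first formula.

The functors $s^*$ commute with truncation, and $\Sh(S,\mathcal S)$ is Postnikov complete \cite[7.2.1.10 and 7.2.3.6]{HTT}. Taking the limit over $n$ gives the second formula for $\mathscr E=\mathcal S$. Its right hand side is a limit of the $\infty$-topoi $\Fun(\GAL_\kappa(X)(S),\Sh(T,\mathcal S))$, indexed by the maps $T\to S$, along left exact left adjoints. Tensoring with a compactly assembled $\mathscr E$ preserves such limits \cite[Lem.~2.16]{Haine}, and it turns these terms into $\Fun(\GAL_\kappa(X)(S),\Sh(T,\mathscr E))$.
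\end{proof}

\subsection{Exodromy for constructible \'etale sheaves}\label{Sec cons}

\begin{Par}\label{Par coherent}
A sheaf of spaces on a profinite set is \emph{constructible} if it is truncated and coherent. An \'etale sheaf is \emph{constructible} if it is truncated and coherent on each affine open. Here coherent means $k$-coherent for all $k$, and $0$-coherent means quasi-compact. We use the following criterion in a locally coherent $\infty$-topos \cite[\S A.2.1]{SAG}: if $U\to\mathscr F$ is an effective epimorphism with $U$ coherent, then $\mathscr F$ is $(k+1)$-coherent if and only if $U\times_{\mathscr F}U$ is $k$-coherent.
\end{Par}

\begin{Thm}\label{Thm cons}
The functor $\Ex^\et$ restricts to an equivalence
\[
\Sh_\cons(X_\et,\mathcal S)\simeq\Fun^\cts(\GAL_\kappa(X),\underline{\mathcal S}_\cons).
\]
\end{Thm}

\begin{proof}
Restriction to an open commutes with limits and truncations. Hence sheaves that are truncated on each affine open are equivalent to Postnikov towers that stabilise on each affine open. By Theorem~\ref{Thm etale}, it remains to show that $\mathscr F\in\Sh^\post(X_\et,\mathcal S)$ is constructible if and only if all $s^*\mathscr F$ are. Both conditions are local on $X$, so let $X$ be affine with universal point $p$. The second condition then says that $p^*\mathscr F$ is constructible.

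All geometric points occur in $p$, so $p^*$ detects effective epimorphisms and equivalences of truncated sheaves. Thus $\mathscr F$ is truncated if and only if $p^*\mathscr F$ is. For truncated $\mathscr F$, we show by induction on $k$ that $\mathscr F$ is $k$-coherent if and only if $p^*\mathscr F$ is. For $k=0$, both conditions say that there is an effective epimorphism $U\to\mathscr F$ with $U\in\AffEt_{/X}$. As $U$ and $p^*U$ are coherent, the inductive step follows from \ref{Par coherent} and the inductive hypothesis for $U\times_{\mathscr F}U$.
\end{proof}

{\small
\begin{thebibliography}{vDdB26}

\bibitem[AF13]{AF} S.~Awodey and H.~Forssell, \emph{First-order logical duality}. Ann. Pure Appl. Logic 164 (2013), 319--348.

\bibitem[Aok23]{Aoki} K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}. Math. Z. 303 (2023), Paper No.~62.

\bibitem[BGH18]{BGH} C.~Barwick, S.~Glasman, and P.~J.~Haine, \emph{Exodromy}. arXiv:1807.03281.

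\bibitem[BM98]{BM} C.~Butz and I.~Moerdijk, \emph{Representing topoi by topological groupoids}. J. Pure Appl. Algebra 130 (1998), 223--235.

\bibitem[BS15]{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}. Ast\'erisque 369 (2015), 99--201.

\bibitem[DHI04]{DHI} D.~Dugger, S.~Hollander, and D.~C.~Isaksen, \emph{Hypercovers and simplicial presheaves}. Math. Proc. Cambridge Philos. Soc. 136 (2004), 9--51.

\bibitem[vDdB24]{vDdB24} R.~van Dobben de Bruyn, \emph{Grothendieck Galois theory and \'etale exodromy}. arXiv:2410.06278.

\bibitem[vDdB26]{vDdB} R.~van Dobben de Bruyn, \emph{A condensed proof of the pro-\'etale and \'etale exodromy theorems}. arXiv:2605.22499.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng, and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}. Doc. Math. 22 (2017), 1225--1266.

\bibitem[Hai25]{Haine} P.~J.~Haine, \emph{From nonabelian basechange to basechange with coefficients}. J. Pure Appl. Algebra 229 (2025), Paper No.~107993.

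\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem[Lur18]{Ultra} J.~Lurie, \emph{Ultracategories}. Preprint, \url{https://www.math.ias.edu/~lurie/papers/Conceptual.pdf}.

\bibitem[MY26]{MY} C.~Mair and L.~Ye, \emph{Conceptual completeness and exodromy}. arXiv:2612.03942.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}. Version of 3 February 2018.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}. Lecture Notes in Mathematics 269, 270, 305, Springer, 1972--1973.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Wol22]{Wolf} S.~Wolf, \emph{The pro-\'etale topos as a category of pyknotic presheaves}. Doc. Math. 27 (2022), 2067--2106.

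\end{thebibliography}}

\end{document}
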